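\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,a4}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\bO}{\overline{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\crys}{{\rm crys}}

\title{Chern classes of crystals and the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Esnault and Shiho that the vector bundle underlying a locally free crystal has trivial integral crystalline Chern classes. The divided power Poincar\'e lemma shows that $c_1^{\crys}(L)^r=0$ for every line bundle quotient $L$ of the value of a locally free crystal of rank $r$. The theorem then follows from the definition of Chern classes.
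\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $E$ be a vector bundle of rank $r$ with an integrable connection on a smooth complex variety $X$. The vanishing of its de Rham Chern classes can be read off from the projective bundle $\P(E)$. The connection defines a foliation of codimension $r-1$ on $\P(E)$. As $\det E$ is flat, the normal bundle of this foliation has first Chern class $r\xi$, where $\xi=c_1(\sO(1))$. So Bott's vanishing theorem \cite{Bot70} gives $\xi^r=0$. Up to sign, the Chern classes of $E$ are the coordinates of $\xi^r$ in the basis $1,\xi,\ldots,\xi^{r-1}$, hence they are all zero.

\medskip

In this note we show that the equality $\xi^r=0$ has a direct proof on the crystalline site, with no denominators. Throughout, $k$ is a perfect field of characteristic $p>0$ and $W$ is its ring of Witt vectors. For a crystal $E$ on $X/W$, we write $E_X$ for its value on the trivial thickening of $X$. Locally free sheaves have finite rank. We obtain a new proof of the following result.

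\begin{thm}[Esnault--Shiho {\cite[Thm.~1.1]{ES19}}]\label{thm:main}
Let $E$ be a locally free crystal on $X/W$, where $X$ is a smooth variety over $k$. Then, for every $i\ge 1$, the class $c_i^{\crys}(E_X)\in H^{2i}_{\crys}(X/W)$ is zero.
\end{thm}

Here $X$ need not be proper or quasi-projective, and there is no condition on $p$ or on the rank. The variant over $W_n=W/p^nW$ given in \cite{ES19} follows as well, see Remark~\ref{rem:torsion}. We deduce Theorem~\ref{thm:main} from a statement on line bundles, applied to $\sO(1)$ on $\P(E_X)$.

\begin{thm}\label{thm:nil}
Let $Y$ be a $k$-scheme, $E$ a locally free crystal of rank $r\ge 1$ on $Y/W$, and $E_Y\twoheadrightarrow L$ an $\sO_Y$-linear surjection onto a line bundle. Then $c_1^{\crys}(L)^r=0$ in $H^{2r}_{\crys}(Y/W)$.
\end{thm}

The surjection is not assumed to respect the crystal structure. For the trivial crystal, one recovers the familiar fact that $c_1(L)^r=0$ when $L$ is generated by $r$ sections.

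\medskip

We know of three earlier proofs of Theorem~\ref{thm:main}. The first one \cite[Section~2]{ES19} uses Esnault's modified splitting principle \cite{Esn88}. It embeds a hypercovering of $X$ into PD-envelopes, and builds successive quotients of de Rham complexes along the tower of projective bundles leading to the flag bundle. It concludes with the Whitney formula and a retraction onto the cohomology of $X$. The second one \cite[Section~3]{ES19} maps a simplicial system of PD-envelopes to $BGL_r$. It combines a \v{C}ech--Alexander comparison with the computation of the de Rham cohomology of $BGL_r$ over $W$ and of its Hodge filtration. The third one, due to Bhatt \cite{Bha23}, treats $BGL_r$ as a stack. For vector bundles its last step is purely formal, but it rests on the crystalline cohomology of stacks and again on the integral computation of the cohomology of $BGL_r$ \cite[Thm.~2.1]{Bha23}. Bhatt's theorem also covers crystals which are not locally free. We do not treat those, nor the results of \cite{ES19} on de Jong's conjecture.

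\medskip

Our method is as follows. Put $\xi=c_1^{\crys}(L)$. On a PD-thickening $U\hookrightarrow T$ of an open subset of $Y$, the quotient $L$ defines an embedding $U\hookrightarrow \P(E_T)$. The PD-envelopes of these embeddings form a sheaf of algebras $\sA$ on the crystalline site of $Y$. The bundle $\sO(1)$ lifts $L$ to $\sA$, so $\xi$ kills the cohomology of every $\sA$-module. On the other hand, $\sA$ is locally a PD-polynomial algebra in $r-1$ variables, so its de Rham complex resolves $\sO_{Y/W}$ by $r$ such modules. Therefore $\xi^r=0$. See Section~\ref{s:gen} for the two formal steps, and Section~\ref{s:res} for the construction of $\sA$.

The proof of Theorem~\ref{thm:nil} thus takes place on a single site, and the only cohomology computed in it is that of the complex $t^{[m]}\mapsto t^{[m-1]}dt$. To pass to Theorem~\ref{thm:main} one needs only the projective bundle formula, by which Chern classes are defined. We use no classifying space, stack, simplicial scheme, smooth embedding over $W$ or flag bundle.

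\medskip

The ingredients have the following origins. The idea of projectivizing the values of the crystal, so that $\sO(1)$ lifts, is taken from \cite{Esn88} and \cite[Section~2.2]{ES19}. What we add is the use of the \emph{length} of the relative de Rham complex, which makes the rest of the splitting principle unnecessary. This is modelled on Bott's argument; for versions of his theorem for foliations in characteristic $p$, see \cite{Toe20} and \cite[Section~5.2]{FMST26}. Our resolution is a relative form of the linearized de Rham complex of \cite[Thm.~6.12]{BO78}, and Lemma~\ref{lem:ghost} is an instance of the well-known ghost lemma, which goes back to \cite{Kel65}.

\section{Chern classes and a criterion for nilpotence}\label{s:gen}

In this section we fix the definitions and prove two lemmas, in which crystals play no role.

\medskip

Let $Y$ be a $k$-scheme. The objects of the crystalline site of $Y/W$ are the PD-thickenings $U\hookrightarrow T$ over $(W,pW)$, with $U\subset Y$ open and $p$ locally nilpotent on $T$. A sheaf $F$ on this site amounts to Zariski sheaves $F_T$, together with transitive transition maps which are isomorphisms for open immersions. Exactness is tested on the $F_T$ \cite[Section~5]{BO78}. We write $H^n(F)$ for the cohomology of $F$ on this site. Let $\sO=\sO_{Y/W}$ be the structure sheaf, $\sJ\subset\sO$ its PD-ideal, and $\bO=\sO/\sJ$. Thus $\bO_T=\sO_U$ and $H^n(\sO)=H^n_{\crys}(Y/W)$. We regard a line bundle $L$ on $Y$ as the invertible $\bO$-module with values $L|_U$. It has a class $[L]\in H^1(\bO^\times)$.

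\subsection{The first Chern class}\label{ss:c1}
By a \emph{PD-extension} of $\sO$ we mean a sheaf of commutative $\sO$-algebras $\sA$ with a PD-ideal $\sI$, such that $(\sO,\sJ)\to(\sA,\sI)$ is a PD-morphism and induces an isomorphism $\bO\cong\sA/\sI$. Since $p$ is locally nilpotent and $x^m=m!\,x^{[m]}$, the sections of $\sI$ are locally nilpotent. Hence the sequence
\begin{equation}\label{eq:units}
1\to 1+\sI\to \sA^\times\to \bO^\times\to 1
\end{equation}
is exact. The locally finite sum $\log(1+x)=\sum_{m\ge1}(-1)^{m-1}(m-1)!\,x^{[m]}$ defines a homomorphism $1+\sI\to\sA$, and we obtain
\begin{equation}\label{eq:c1}
c_{\sA}\colon H^1(\bO^\times)\xrightarrow{\ \partial\ } H^2(1+\sI)\xrightarrow{\ \log\ } H^2(\sA).
\end{equation}
By definition \cite[2.1]{BI70}, $c_1^{\crys}(L)=c_{\sO}([L])$.

\begin{lem}\label{lem:lift}
Let $(\sA,\sI)$ be a PD-extension of $\sO$. If $L\cong\sL/\sI\sL$ for a locally free $\sA$-module $\sL$ of rank $1$, then $c_1^{\crys}(L)$ maps to zero in $H^2(\sA)$.
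\end{lem}

\begin{proof}
The sequence \eqref{eq:units} and the logarithm are functorial for PD-morphisms, so the image of $c_1^{\crys}(L)$ is $c_{\sA}([L])$. As $[L]$ comes from $[\sL]\in H^1(\sA^\times)$, one has $\partial[L]=0$.
\end{proof}

\subsection{Higher Chern classes}\label{ss:ci}
Let $V$ be any vector bundle of rank $r\ge1$ on a smooth variety $X$ over $k$. Let $\pi\colon\P(V)\to X$ be the scheme of its line bundle quotients, and put $\xi=c_1^{\crys}(\sO(1))$. The projective bundle formula says that $H^*_{\crys}(\P(V)/W)$ is a free $H^*_{\crys}(X/W)$-module with basis $1,\xi,\ldots,\xi^{r-1}$. Following Grothendieck \cite{Gro58}, one defines the Chern classes of $V$ by
\begin{equation}\label{eq:def}
\xi^r=\sum_{i=1}^r(-1)^{i-1}\,\pi^*c_i^{\crys}(V)\,\xi^{r-i},
\end{equation}
and by $c_i^{\crys}(V)=0$ for $i>r$. See \cite{BI70}, and also \cite{Gro85}. (The formula over $W$ is the derived limit of the quasi-isomorphisms which express it over the $W_n$, so no properness is needed.) The classes pulled back from $BGL_r$ are the same ones: they satisfy \eqref{eq:def} because the kernel of $\pi^*V\to\sO(1)$ has rank $r-1$.

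\subsection{A criterion for nilpotence}\label{ss:ghost}
For an $\sO$-module $F$, the cup product makes $H^*(F)$ an $H^*(\sO)$-module, functorially in $F$. Multiplication by a class of even degree commutes with the connecting homomorphisms of short exact sequences of $\sO$-modules.

\begin{lem}\label{lem:ghost}
Let $\sA$ be a commutative $\sO$-algebra, and let $\xi\in H^2(\sO)$ map to zero in $H^2(\sA)$. Let
\[
0\to F\to M^0\to\cdots\to M^{r-1}\to 0
\]
be an exact sequence of $\sO$-modules in which each $M^j$ is an $\sA$-module. (The maps need only be $\sO$-linear.) Then $\xi^r$ annihilates $H^*(F)$.
\end{lem}

\begin{proof}
We use induction on $r$. If $r=0$, then $F=0$. Let $r\ge1$ and $x\in H^n(F)$. The action of $H^*(\sO)$ on $H^*(M^0)$ factors through $H^*(\sA)$, so $\xi x$ maps to zero in $H^{n+2}(M^0)$. Hence $\xi x=\partial y$ for some $y\in H^{n+1}(M^0/F)$. The sheaf $M^0/F$ is resolved by $M^1,\ldots,M^{r-1}$, so $\xi^{r-1}y=0$ by induction. Thus $\xi^rx=\partial(\xi^{r-1}y)=0$.
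\end{proof}

\section{The resolution attached to a line bundle quotient}\label{s:res}

Here we construct the algebra to which the two lemmas apply, and prove the theorems.

\subsection{Divided power polynomials}\label{ss:pd}
We recall some algebra from \cite[Section~3]{BO78}. Let $(R,J)$ be a PD-ring, $B$ an $R$-algebra, and $K\subset B$ an ideal containing $JB$. The PD-envelope of $(B,K)$ relative to $(R,J)$ is the initial PD-ring $(D,I)$ over $(R,J)$ equipped with an $R$-algebra map $B\to D$ sending $K$ into $I$. It is functorial, and its formation is Zariski local.

Suppose that $B=R[t_1,\ldots,t_d]$ and $K=(J,t_1,\ldots,t_d)$. Then such a map $B\to D$ is just a choice of $d$ elements of $I$. So the envelope is the PD-polynomial algebra
\[
D=R\langle t_1,\ldots,t_d\rangle=\bigoplus_{m_1,\ldots,m_d\ge0}R\,t_1^{[m_1]}\cdots t_d^{[m_d]},
\]
and $I$ consists of the elements with constant term in $J$. In particular $D/I=R/J$.

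Let $\Omega^\bullet_{D/R}$ be the PD-de Rham complex, that is, the de Rham complex with the relations $d(x^{[m]})=x^{[m-1]}dx$ imposed for $x\in I$ and $m\ge 1$. It is the exterior algebra over $D$ on $dt_1,\ldots,dt_d$. The Poincar\'e lemma says that
\begin{equation}\label{eq:poincare}
0\to R\to D\to\Omega^1_{D/R}\to\cdots\to\Omega^d_{D/R}\to0
\end{equation}
is exact. Indeed, in one variable the differential sends the $t^{[m]}$ with $m\ge1$ bijectively to the basis $t^{[m-1]}dt$. So $\Omega^\bullet_{D/R}$ is the direct sum of $R$ and a contractible complex. In general it is the tensor product over $R$ of $d$ such complexes.

\subsection{The envelope in the projective bundle}\label{ss:env}

\begin{prop}\label{prop:A}
Let $Y$, $E$ and $L$ be as in Theorem~\ref{thm:nil}. There is a PD-extension $(\sA,\sI)$ of $\sO$ such that
\begin{enumerate}
\item locally on the crystalline site, $\sA\cong\sO\langle t_1,\ldots,t_{r-1}\rangle$ as PD-algebras over $(\sO,\sJ)$;
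\item $L\cong\sL/\sI\sL$ for a locally free $\sA$-module $\sL$ of rank $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\hookrightarrow T$ be an object of the site. As $E$ is a crystal, the pull-back of $E_T$ to $U$ is $E_Y|_U$. So the quotient $L|_U$ defines a closed immersion of $T$-schemes
\[
s_T\colon U\hookrightarrow\P(E_T),\qquad s_T^*\sO(1)=L|_U.
\]
Let $(\sA_T,\sI_T)$ be the PD-envelope of the ideal of $s_T$ relative to $(\sO_T,\sJ_T)$, and put
\[
\sL_T=\sA_T\otimes_{\sO_{\P(E_T)}}\sO(1).
\]
Applying $s_T^{-1}$, we view both as sheaves on the topological space $|U|=|T|$.

For a morphism $(U',T')\to(U,T)$, the crystal structure gives an identification $\P(E_{T'})=\P(E_T)\times_TT'$. It respects $\sO(1)$ and the immersions $s_{T'}$, $s_T$, and it is compatible with composition. By functoriality of envelopes we get transitive transition maps for $\sA_T$, $\sI_T$ and $\sL_T$, which are isomorphisms when $T'$ is open in $T$. This defines a sheaf of PD-algebras $(\sA,\sI)$ over $(\sO,\sJ)$ and an $\sA$-module $\sL$.

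We compute these sheaves locally. After shrinking $T$, we may assume that $T={\rm Spec}\,R$, that $U={\rm Spec}\,R/J$, and that $E_T$ has a basis $e_0,\ldots,e_{r-1}$ such that the image $\ell$ of $e_0$ generates $L|_U$. For $i\ge1$, the image of $e_i$ is $a_i\ell$ for some $a_i\in R$. Replacing $e_i$ by $e_i-a_ie_0$, we may assume that this image is zero. Then $s_T$ factors through the chart
\[
{\rm Spec}\,R[t_1,\ldots,t_{r-1}]\subset\P(E_T),\qquad t_i=e_i/e_0,
\]
where its ideal is $(J,t_1,\ldots,t_{r-1})$. By Subsection~\ref{ss:pd},
\[
\sA_T=\sO_T\langle t_1,\ldots,t_{r-1}\rangle,\qquad \sA_T/\sI_T=\sO_U,\qquad \sL_T=\sA_T\,e_0\cong\sA_T.
\]
The basis $(e_i)$ pulls back to a basis with the same properties on every $T'$ over $T$, so this description holds compatibly on all such $T'$. Hence $(\sA,\sI)$ is a PD-extension satisfying (1), and $\sL$ is locally free of rank $1$. Finally, the canonical isomorphisms $\sL_T/\sI_T\sL_T=s_T^*\sO(1)=L|_U$ commute with the transition maps, which gives (2).
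\end{proof}

\subsection{Proof of Theorem~\ref{thm:nil}}
Let $\sA$ be as in Proposition~\ref{prop:A}, and let $\Omega^\bullet_{\sA/\sO}$ be its PD-de Rham complex over $\sO$. Its terms are $\sA$-modules and its differential is $\sO$-linear. By Proposition~\ref{prop:A}(1) and \eqref{eq:poincare}, the sequence
\begin{equation}\label{eq:res}
0\to\sO\to\sA\to\Omega^1_{\sA/\sO}\to\cdots\to\Omega^{r-1}_{\sA/\sO}\to0
\end{equation}
is exact. By Proposition~\ref{prop:A}(2) and Lemma~\ref{lem:lift}, the class $\xi=c_1^{\crys}(L)$ maps to zero in $H^2(\sA)$. Lemma~\ref{lem:ghost}, applied to \eqref{eq:res}, shows that $\xi^r$ annihilates $1\in H^0(\sO)$. Thus $\xi^r=0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Working on each connected component of $X$, we may assume that $E$ has constant rank $r\ge1$. Let $\pi\colon Y=\P(E_X)\to X$. The inverse image of $E$ is a locally free crystal of rank $r$ on $Y/W$, whose value on $Y$ is $\pi^*E_X$. Theorem~\ref{thm:nil}, applied to the tautological surjection $\pi^*E_X\twoheadrightarrow\sO(1)$, shows that the left hand side of \eqref{eq:def} vanishes for $V=E_X$. As $1,\xi,\ldots,\xi^{r-1}$ are linearly independent over $H^*_{\crys}(X/W)$, we conclude that $c_i^{\crys}(E_X)=0$ for all $i\ge1$. \qed

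\begin{remark}\label{rem:torsion}
The proof applies word for word on the crystalline sites over $W_n$. Hence, for a locally free crystal $E$ on $X/W_n$, which need not lift to $X/W$, one has $c_i^{\crys}(E_X)=0$ in $H^{2i}_{\crys}(X/W_n)$ for all $i\ge1$.
\end{remark}

\begin{thebibliography}{FMST26}

\bibitem[BI70]{BI70}
P. Berthelot and L. Illusie, {\it Classes de Chern en cohomologie cristalline}, C. R. Acad. Sci. Paris {\bf 270} (1970), 1695--1697 and 1750--1752.

\bibitem[BO78]{BO78}
P. Berthelot and A. Ogus, {\it Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Bha23]{Bha23}
B. Bhatt, {\it Crystals and Chern classes}, {\tt arXiv:2310.00676}.

\bibitem[Bot70]{Bot70}
R. Bott, {\it On a topological obstruction to integrability}, in Global Analysis, Proc. Sympos. Pure Math. {\bf 16}, Amer. Math. Soc. (1970), 127--131.

\bibitem[Esn88]{Esn88}
H. Esnault, {\it Characteristic classes of flat bundles}, Topology {\bf 27} (1988), 323--352.

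\bibitem[ES19]{ES19}
H. Esnault and A. Shiho, {\it Chern classes of crystals}, Trans. Amer. Math. Soc. {\bf 371} (2019), 1333--1358. Numbering refers to the preprint {\tt arXiv:1511.06874} of November 2015.

\bibitem[FMST26]{FMST26}
T. Fassarella, W. Mendson, J. P. dos Santos and F. Touzet, {\it Foliations with small singular set in arbitrary characteristic}, {\tt arXiv:2607.18571}.

\bibitem[Gro85]{Gro85}
M. Gros, {\it Classes de Chern et classes de cycles en cohomologie de Hodge-Witt logarithmique}, M\'em. Soc. Math. France {\bf 21} (1985), 1--87.

\bibitem[Gro58]{Gro58}
A. Grothendieck, {\it La th\'eorie des classes de Chern}, Bull. Soc. Math. France {\bf 86} (1958), 137--154.

\bibitem[Kel65]{Kel65}
G. M. Kelly, {\it Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. {\bf 61} (1965), 847--854.

\bibitem[To\"e20]{Toe20}
B. To\"en, {\it Classes caract\'eristiques des sch\'emas feuillet\'es}, preprint (2020).

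\end{thebibliography}
\end{document}
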